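\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ga}{\mathfrak g}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}

\title{Averaging for non autonomous slow-fast stochastic RDEs:\\ arbitrary dissipation and order of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

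\begin{document}
\maketitle

\begin{abstract}
We prove an averaging principle, in the supremum norm, for fully coupled slow-fast systems of stochastic reaction-diffusion equations with multiplicative noise and time dependent coefficients. Earlier results ask the dissipation of the fast equation to dominate the Lipschitz constant of its diffusion coefficient. We show that, if this coefficient grows sublinearly, any positive dissipation is enough, and that this is sharp. No dissipation condition is needed if the reaction is superlinear and the noise acts in one positive direction, which allows bistable Ginzburg-Landau equations. We also estimate the error. For periodic coefficients it has the optimal order $\sqrt\e$ when the slow noise has a bounded covariance kernel and, under further assumptions on the fast equation, when the noises are white in space and time.
\end{abstract}

\section{Introduction}

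Let $D\subset\R^d$ be a smooth bounded domain. For $\e\in(0,1]$ and $\alpha\in\R$ we consider the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\frac{\partial u_\e}{\partial t}&=\mathcal A_1u_\e+b_1(t/\e,\xi,u_\e,v_\e)+g_1(\xi,u_\e)\frac{\partial w^{Q_1}}{\partial t},\\
\frac{\partial v_\e}{\partial t}&=\frac1\e\big[(\mathcal A_2(t/\e)-\alpha)v_\e+b_2(t/\e,\xi,u_\e,v_\e)\big]+\frac1{\sqrt\e}\,g_2(t/\e,\xi,u_\e,v_\e)\frac{\partial w^{Q_2}}{\partial t},\\
u_\e(0)&=x,\qquad v_\e(0)=y,
\end{aligned}\right.
\end{equation}
with Dirichlet, Neumann or Robin boundary conditions. The reaction $b_2$ is nonincreasing in the fast variable, so that $\alpha$ measures the dissipation.

For autonomous systems of this kind, Khasminskii's averaging principle \cite{Kh} was established in \cite{C1,CF,C2}. Cerrai and Lunardi \cite{CL} treated a periodic $\mathcal A_2(t)$ and almost periodic $b_2,g_2$. They constructed an evolution family of measures $\{\mu^x_t\}$ for the fast equation with frozen slow component $x$. They then proved that $u_\e$ converges in probability in $C([0,T];C(\bar D))$ to the solution $\bar u$ of the slow equation with drift
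\begin{equation}\label{bbar}
\bar B(x)=\lim_{P\to\infty}\frac1P\int_0^P\hat B(t,x)\,dt,\qquad \hat B(t,x)=\int b_1(t,\cdot,x(\cdot),y(\cdot))\,\mu^x_t(dy).
\end{equation}
Their theorem requires $\alpha$ to be large, or the Lipschitz constant $L$ of $g_2$ to be small. It also requires $g_2$ to be independent of the slow variable, $b_2$ to be monotone in it, and $x$ to be H\"older continuous. It gives no rate.

Noises with jumps were later considered in \cite{WXP,LSWX}. Cheng, Sun and Xie \cite{CSX} proved convergence of all moments, in a Hilbert norm, for fully coupled almost periodic systems in the variational setting. For general time dependence they compared $u_\e$ with the solution $\hat u_\e$ of the equation with drift $\hat B(t/\e,\cdot)$. Their diffusion coefficients are Hilbert-Schmidt, and again the dissipation has to dominate the Lipschitz constant of the fast one.

For autonomous equations, rates in Hilbert norms go back to Br\'ehier \cite{B1,B2}, who also considered a weakly dissipative fast equation with additive white noise. The order $1/2$ was obtained for additive noise in \cite{RXY,dF}. Ge, Sun and Xie \cite{GSX} obtained it for regular multiplicative noise, with three times differentiable coefficients and strong dissipativity. For time dependent systems in finite dimension, see \cite{SW}.

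\medskip
Here we remove the smallness assumption, together with the other restrictions of \cite{CL} listed above. Let $\alpha_*\le0$ be the threshold above which $\mathcal A_2(t)-\alpha$ is exponentially stable. Theorem \ref{main} shows that, for almost periodic coefficients, all $x,y\in C(\bar D)$ and all $p\ge1$,
\[
\lim_{\e\to0}\E\sup_{t\le T}|u_\e(t)-\bar u(t)|^p_{C(\bar D)}=0
\]
in each of the following situations, whatever the size of $L$.
\begin{itemize}
\item[--] $\alpha>\alpha_*$, and $g_2$ is sublinear or $b_2$ is superlinear. In particular every $\alpha>0$ is allowed.
\item[--] $\alpha\in\R$ is arbitrary, $b_2$ is superlinear, $g_2$ is bounded above and below, and the noise acts in at least one positive direction.
\end{itemize}
Without almost periodicity, the same holds with $\hat u_\e$ in place of $\bar u$. Examples \ref{ex1} and \ref{ex2} show that in the first situation neither the bound on $\alpha$ nor the growth condition can be dropped.

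Theorem \ref{rate} estimates the error for independent noises. For periodic or autonomous coefficients it gives
\begin{equation}\label{half}
\sup_{t\le T}|u_\e(t)-\bar u(t)|_{C(\bar D)}=O(\sqrt\e)
\end{equation}
in probability, and in every $L^p(\Omega)$ up to the exit time from a ball. This order is optimal. We prove it for locally Lipschitz coefficients when the slow noise has a bounded covariance kernel. We also prove it for every admissible noise in $d=1$, including multiplicative space-time white noise, when $g_2$ does not depend on the slow variable and the operators and $b_2$ have some smoothness. In the remaining cases we obtain an explicit order which may be smaller, and we do not know whether \eqref{half} holds.

\medskip
The proof starts from the comparison principle, which makes the \emph{first} moment of the difference of two fast motions decay regardless of $L$. This observation appears, for autonomous equations in one dimension, in the work of Shang, Zhai and Zhang \cite{SZZ1,SZZ2}. For $\alpha\le\alpha_*$ we obtain the same decay by a coupling. The idea that one positive direction of noise suffices is due to Butkovsky and Scheutzow \cite{BS}, who treated additive noise. We need multiplicative noise and a bound proportional to the initial distance. We get them by applying arguments in the style of \cite{HM,BKS} to increasing test functions only.

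We then upgrade the decay to the supremum norm and to some moment of order greater than one. This is enough to make $\hat B$ locally Lipschitz. Since no contraction is available for the higher moments, we estimate only \emph{conditional expectations} of the oscillating drift. We sum them by a dyadic martingale argument related to \cite{PU} and to stochastic sewing \cite{Le,LS}. No Poisson equation is used. A different approach of this kind, in finite dimension, is in \cite{Pe}.

\section{Setting, hypotheses and some preliminary estimates}

We set $H=L^2(D)$ and $E=C(\bar D)$. We write $|\cdot|_p$ for the norm of $L^p(D)$, $|\cdot|_E$ for the supremum norm, and $|f|_{[s,t]}=\sup_{s\le r\le t}|f(r)|_E$. The symbol $\|\cdot\|_p$ denotes the norm of $L^p(\Omega)$, or that of $L^p(\Omega;E)$ for $E$-valued variables, and $\E_s=\E[\,\cdot\,|\F_s]$. The positive constants $c,\delta$ may change from line to line.

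Solutions are mild, bounded on bounded time intervals, and continuous after the initial time. All random fields are predictable, and bounded up to stopping times which increase to infinity. Gronwall's lemma is always applied after such a stopping.

\subsection{The operators and the noise}

\begin{Hypothesis}\label{H1}
We have $\mathcal A_1f=\operatorname{div}(a_1\nabla f)$ and $\mathcal A_2(t)f=\operatorname{div}(a_2(t)\nabla f)+\langle l(t),\nabla f\rangle$. The boundary condition is either $f=0$ or $\langle a_i\nabla f,\mathbf n\rangle+\beta_if=0$, with $\beta_1,\beta_2(t)\ge0$. All coefficients are bounded and measurable, and the matrices $a_i$ are symmetric and uniformly elliptic.
\end{Hypothesis}

Let $e^{tA_1}$ and $U(t,s)$ be the corresponding semigroup and evolution operator, with kernels $k_1(t,\xi,\eta)$ and $k_2(t,s,\xi,\eta)$. We use the following classical facts \cite{Da,Ou,LSU,Li}. Let $\ga_\tau(\xi)=\tau^{-d/2}e^{-|\xi|^2/c\tau}$. For $\tau\le T$, both $k=k_1(\tau,\cdot,\cdot)$ and $k=k_2(s+\tau,s,\cdot,\cdot)$ satisfy
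\begin{equation}\label{gauss}
0\le k(\xi,\eta)\le c\,\ga_\tau(\xi-\eta),\qquad\int_Dk(\xi,\eta)\,d\eta\le1 .
\end{equation}
The kernel $k_1$ is symmetric and $|\partial_\tau k_1|\le c\tau^{-1}\ga_\tau$. Solutions of the linear equations with initial data bounded by $1$ are uniformly H\"older continuous up to $\partial D$, at any positive distance from the initial time.

We put $U_\la(t,s)=e^{-\la(t-s)}U(t,s)$ and
\[
\alpha_*=\inf\Big\{\la:\ \sup_{s<t}\|U_\la(t,s)\|_{\mathcal L(E)}<\infty\Big\}\le0 .
\]

The noises are $w^{Q_i}=Q_iw_i$, where $Q_i\in\mathcal L(H)$ and $w_1,w_2$ are cylindrical $(\F_t)$-Wiener processes on $H$. We call them \emph{independent} if $(w_1,w_2)$ is a cylindrical $(\F_t)$-Wiener process on $H\times H$. This will be assumed only for the rates.

\begin{Hypothesis}\label{H2}
For $i=1,2$ there is $\nu_i\in[0,1]$ such that
\[
|Q_i^\star f|_2\le c\,|f|_1^{1-\nu_i}|f|_2^{\nu_i}\quad(f\in H),\qquad\gamma_i:=\frac12-\frac{\nu_id}4>0 .
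\]
\end{Hypothesis}

A bounded covariance kernel gives $\gamma_i=1/2$. If $d=1$, every bounded $Q_i$ is allowed, with $\gamma_i\ge1/4$.

If $|k|_1\le a$ and $|k|_\infty\le a\tau^{-d/2}$, Hypothesis \ref{H2} and the Cauchy-Schwarz inequality give
\begin{equation}\label{basic}
|Q_i^\star(k\phi)|_2^2\le c\,a\,\tau^{2\gamma_i-1}\int_D|k|\,\phi^2\,d\eta .
\end{equation}
All pointwise moments of stochastic convolutions are estimated by \eqref{basic} and the inequalities of Burkholder and Minkowski.

\subsection{The reaction and diffusion coefficients}

\begin{Hypothesis}\label{H3}
The functions $b_1,b_2,g_2$ of $(t,\xi,\si_1,\si_2)\in\R\times\bar D\times\R^2$ and $g_1$ of $(\xi,\si_1)$ are continuous. There are $\theta,L\ge0$ such that the following holds uniformly in $(t,\xi)$, which we omit.
\begin{enumerate}
\item For every $n$ and $|\si_1|,|\si_1'|\le n$,
\begin{gather*}
|b_1(\si)-b_1(\si')|\le c_n(1+|\si_2|+|\si_2'|)^\theta|\si-\si'|,\\
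|g_1(\si_1)-g_1(\si_1')|+|b_2(\si_1,\si_2)-b_2(\si_1',\si_2)|+|g_2(\si_1,\si_2)-g_2(\si_1',\si_2)|\le c_n|\si_1-\si_1'|.
\end{gather*}
\item In the variable $\si_2$, $b_2$ is nonincreasing and $g_2$ is $L$-Lipschitz. Moreover $b_2$ is locally Lipschitz in $\si$.
\item $b_1(\si)\sign\si_1\le c(1+|\si|)$ and $|g_1(\si_1)|+|b_2(\si_1,0)|+|g_2(\si_1,0)|\le c(1+|\si_1|)$.
\end{enumerate}
\end{Hypothesis}

We call $g_2$ \emph{sublinear} if $|g_2(\si)|\le c(1+|\si_1|+|\si_2|^{1/m})$ for some $m>1$. We call $b_2$ \emph{superlinear} if $b_2(\si)\sign\si_2\le c(1+|\si_1|)-c^{-1}|\si_2|^m$ for some $m>1$.

\begin{Hypothesis}\label{H4}
One of the following holds.
\begin{enumerate}
\item[(A)] $\alpha>\alpha_*$, and $g_2$ is sublinear or $b_2$ is superlinear.
\item[(B)] $\alpha\in\R$, $b_2$ is superlinear, $c_n^{-1}\le g_2\le c_n$ for $|\si_1|\le n$, and $1\le Q_2e\le c$ on $D$ for some $e\in H$.
\item[(C)] $\alpha>\alpha_*$ and $\theta=0$.
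\item[(D)] $\alpha>\alpha_*$, and $\alpha$ is large enough or $L$ is small enough.
\end{enumerate}
\end{Hypothesis}

\begin{Remark}
The coefficients of \cite{CL} satisfy Hypothesis \ref{H3}. If their growth exponent $m_2$ exceeds $1$, then (A) holds for every $\alpha>0$. Case (D) is the assumption of \cite{CL}; we list it only to cover $m_2=1$ as well. We have written their self-adjoint operators in divergence form. Their condition on the noise, with parameters $\rho$ and $\beta$ such that $\beta(\rho-2)/\rho<1$, implies Hypothesis \ref{H2} with $\nu=(\rho-2)/\rho$. This follows from H\"older's inequality and from Weyl's law, which forces $\beta>d/2$.
\end{Remark}

\begin{Example}
Let $b_2=\si_1-\si_2^3$ and $g_2=2+\sin t\,\cos(L\si_2)$. Let $Q_2$ be the projection on the constants, or $Q_2=I$ if $d=1$. Then (B) holds for all $\alpha$ and $L$. For $\alpha<0$ the reaction $-\alpha\si_2-\si_2^3$ is bistable.
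\end{Example}

\subsection{Estimates in the supremum norm}

In this subsection $V(t,s)$ is either $U_\la(t,s)$, with noise $w^Q=w^{Q_2}$, or $e^{(t-s)A_1}$, with $\la=0$ and $w^Q=w^{Q_1}$. The first lemma is a form of an argument used in \cite{C2,Sa}.

\begin{Lemma}\label{max}
Let $y,f,\Gamma$ and $\psi\ge0$ be bounded functions, and let
$\rho(t)=V(t,s)y+\int_s^tV(t,r)f(r)\,dr+\Gamma(t)$. If $f\sign\rho\le\psi$, then
\[
|\rho(t)|\le V(t,s)|y|+\int_s^tV(t,r)\psi(r)\,dr+2e^{\la^-(t-s)}|\Gamma|_{[s,t]} .
\]
\end{Lemma}

\begin{proof}
The function $\zeta=\rho-\Gamma$ is a weak solution with source $f$. On $[s,t]$, the function
\[
\bar\zeta(r)=V(r,s)|y|+\int_s^rV(r,r')\psi(r')\,dr'+e^{\la^-(r-s)}|\Gamma|_{[s,t]}
\]
is a supersolution with source $\psi$. Where $\zeta>\bar\zeta$ we have $\rho>0$, hence $f\le\psi$. Testing with $(\zeta-\bar\zeta)^+$ gives $\zeta\le\bar\zeta$. The same argument applies to $-\zeta$.
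\end{proof}

Fix $0<\chi<\gamma_1\wedge\gamma_2$ and $\bar p>\max\{(d+2)/\chi,\theta+1\}$. For $dM=\phi\,dr$ or $dM=\phi\,dw^Q$, set
\[
Z(t)=\int_s^tV(t,r)\,dM(r),\qquad Y(t)=\int_s^t(t-r)^{-\chi}V(t,r)\,dM(r).
\]

\begin{Lemma}\label{fact}
Let $p\ge\bar p$ and $t-s\le T$. Then $Z$ is continuous and
\begin{equation}\label{fac}
|Z|^p_{[s,t]}\le c(\la)\int_s^t|Y(r)|_p^p\,dr,\qquad \E|Z|^p_{[s,t]}\le c(\la)\,\E\int_s^t|\phi(r)|_p^p\,dr,
\end{equation}
where $c(\la)=c_{p,T}(\la)\to0$ as $\la\to\infty$.
\end{Lemma}

\begin{proof}
The factorization formula \cite{DZ} reads $Z(t)=\frac{\sin\pi\chi}\pi\int_s^t(t-r)^{\chi-1}V(t,r)Y(r)\,dr$. By \eqref{gauss}, $|V(t,r)Y|_E\le ce^{-\la(t-r)}(t-r)^{-d/2p}|Y|_p$, so the first bound follows from H\"older's inequality. In the stochastic case, \eqref{basic} gives
\[
\|Y(t,\xi)\|_p^2\le c\int_s^t(t-r)^{2\gamma_i-2\chi-1}\int_D\ga_{t-r}(\xi-\eta)\|\phi(r,\eta)\|_p^2\,d\eta\,dr .
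\]
The second bound follows, in both cases, from Young's convolution inequality.
\end{proof}

\begin{Lemma}\label{diss}
Let $\rho(t)=U_\la(t,s)y+\int_s^tU_\la(t,r)[f\,dr+\phi\,dw^{Q_2}]$. Assume that $f\sign\rho\le\psi$ and $|\phi|\le\psi+\ell|\rho|$ for a real process $\psi\ge0$. Let $p\ge\bar p$ and $\Psi(t)=\sup_{s\le r\le t}\|\psi(r)\|_p$.
\begin{enumerate}
\item[(i)] For $t\le s+T$ we have $\big\||\rho|_{[s,t]}\big\|_p\le c_T(\|y\|_p+\Psi(t))$.
\item[(ii)] Suppose that $\la>\alpha_*$ is given and $\ell$ is small enough, or that $\ell$ is given and $\la$ is large enough. Then $\|\rho(t)\|_p\le c(e^{-\delta(t-s)}\|y\|_p+\Psi(t))$ for all $t>s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the two previous lemmas, for $t\le s+T$ we have $|\rho(t)|\le U_\la(t,s)|y|+\Theta(t)$, where $\Theta$ is an increasing real process and
\[
\E\,\Theta(t)^p\le c\,\Psi(t)^p+\ell^pc(\la)\int_s^t\|\rho(r)\|_p^p\,dr .
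\]
Gronwall's lemma gives (i). Now fix $\la_0>\alpha_*$, and $T$ such that $\|U_{\la_0}(s+T,s)\|_{\mathcal L(E)}\le1/4$ for all $s$. If $\la\ge\la_0$ and $\ell^pc(\la)$ is small, inserting (i) above gives $\|\rho(s+T)\|_p\le\frac12\|y\|_p+c\Psi(s+T)$. Iteration gives (ii).
\end{proof}

The precise meaning of (D) is that (ii) applies with $p=\bar p$, $\la=\alpha$ and $\ell=L$.

\section{The coupled system and the slow motion}

We write $B_i$ and $G_i$ for the composition operators associated with $b_i$ and $g_i$.

\begin{Proposition}\label{wp}
Under Hypotheses \ref{H1}--\ref{H3}, system \eqref{sys} has a unique global solution for all $x,y\in E$. In cases (A) and (B), $\sup_\e\E|u_\e|^p_{[0,T]}<\infty$ for every $p$.
\end{Proposition}

\begin{proof}
The coefficients are locally Lipschitz, so Lemma \ref{fact} gives a unique maximal solution. Since $b_2(\si)\sign\si_2\le|b_2(\si_1,0)|$, Lemma \ref{max} applies to both components with $\psi=c_\e(1+|u_\e|_E+|v_\e|_E)$. Lemma \ref{fact} and Gronwall's lemma then exclude explosion.

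In cases (A) and (B) we apply Lemma \ref{diss}(ii) to $v_\e(\e\,\cdot)$, with $\psi=c(1+|u_\e|_E)$. If $\alpha>\alpha_*$ and $g_2$ is sublinear, $\ell$ can be taken arbitrarily small. If $b_2$ is superlinear, we write the equation with $\la=\alpha+\Lambda$ and $f=B_2+\Lambda v$, where $\Lambda$ is large. In both cases
\[
\|v_\e(t)\|_p\le c\Big(1+|y|_E+\sup_{r\le t}\|u_\e(r)\|_p\Big),
\]
uniformly in $\e$. We insert this bound in the Gronwall argument for $u_\e$.
\end{proof}

We need three facts about the slow equation. Set $\cS F(t)=\int_0^te^{(t-r)A_1}F(r)\,dr$.

\begin{Lemma}\label{stab}
Let $\rho(t)=R(t)+\int_s^te^{(t-r)A_1}[f\,dr+\phi\,dw^{Q_1}]$, where $|f|_E+|\phi|_E\le c|\rho|_E$ and $R$ is adapted and continuous, with $R(s)=0$. Then, for $p\ge\bar p$, $t\le T$ and $a,a'>0$,
\[
\big\||\rho|_{[s,t]}\big\|_p\le c\big\||R|_{[s,t]}\big\|_p,\qquad\Pro(|\rho|_{[s,t]}>a)\le\Pro(|R|_{[s,t]}\ge a')+c(a'/a)^p .
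\]
\end{Lemma}

\begin{proof}
The first bound follows from Lemma \ref{fact} and Gronwall's lemma. For the second, repeat the argument up to the time when $|R|_E$ reaches $a'$.
\end{proof}

\begin{Lemma}\label{incr}
Let $u(t)=e^{tA_1}x+\int_0^te^{(t-r)A_1}[f\,dr+\phi\,dw^{Q_1}]$, with $|\phi|\le c$ and $\|f(r)\|_p\le c$ for some $p\ge1$. Then, for $0<t<t+h\le T$ and $0\le\tau\le T$,
\[
\sup_\xi\big\|e^{\tau A_1}(u(t+h)-u(t))(\xi)\big\|_p\le c\big(\sqrt h\,(\tau+h)^{\gamma_1-1/2}+h/t\big).
\]
\end{Lemma}

\begin{proof}
The kernel of $e^{(r+h)A_1}-e^{rA_1}$ satisfies the assumptions of \eqref{basic}, with time $r$ and $a=c(1\wedge h/r)$. Hence $x$ contributes at most $ch/t$, and $f$ at most $ch(1+|\log h|)$. The squared contribution of $\phi$ is at most
\[
c\int_\tau^{\tau+h}r^{2\gamma_1-1}dr+c\int_\tau^\infty(1\wedge h/r)^2r^{2\gamma_1-1}dr\le ch(\tau+h)^{2\gamma_1-1}.\qedhere
\]
\end{proof}

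\begin{Lemma}\label{sew}
Let $p\ge\bar p$, and let $F$ be predictable with $\sup_{t\le T}\|F(t)\|_p<\infty$.
\begin{enumerate}
\item[(i)] If $\|\int_s^tF(r,\xi)\,dr\|_p\le K\sqrt{t-s}$ for all $s<t\le T$ and $\xi$, then $\big\||\cS F|_{[0,T]}\big\|_p\le cK$.
\item[(ii)] If $\|\E_sF(t,\xi)\|_p\le\omega(t-s)$ for all $s<t\le T$ and $\xi$, then the assumption of (i) holds with $K=c\int_0^T\omega(\tau)\tau^{-1/2}d\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $N(t)=\int_0^tF\,dr$. Since $p>4$, Kolmogorov's criterion bounds $N$ by $cK$ in $L^p(\Omega;C^{1/4}([0,T];L^p(D)))$. We have
\[
\cS F(t)=e^{tA_1}N(t)+\int_0^tA_1e^{(t-r)A_1}(N(r)-N(t))\,dr .
\]
The norms of $e^{\tau A_1}$ and $\tau A_1e^{\tau A_1}$ from $L^p(D)$ to $E$ are at most $c\tau^{-d/2p}$. As $d/2p<1/4$, the claim follows.

(ii) Divide $[s,t]$ into $2^j$ intervals of length $h_j=2^{-j}(t-s)$. Let $[r]_j$ be the left endpoint of the interval containing $r$, and put $S_j=\int_s^t\E_{[r]_j}F(r,\xi)\,dr$. By predictability and martingale convergence, $S_j\to\int_s^tF(r,\xi)\,dr$ in $L^p(\Omega)$. Moreover $\|S_0\|_p\le\int_0^{h_0}\omega$. The difference $S_{j+1}-S_j$ is a sum of $2^j$ martingale differences, one for each interval, each of norm at most $2\int_0^{h_j}\omega$. By Burkholder's inequality,
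\[
\Big\|\int_s^tF(r,\xi)\,dr\Big\|_p\le c\sum_{j\ge0}2^{j/2}\int_0^{h_j}\omega(\tau)\,d\tau\le c\sqrt{t-s}\int_0^{t-s}\frac{\omega(\tau)}{\sqrt\tau}\,d\tau.\qedhere
\]
\end{proof}

\section{Contraction and evolution family for the fast equation}\label{secfast}

From now on Hypotheses \ref{H1}--\ref{H4} are in force. We fix $n$, on which the constants may depend. An \emph{input} is a predictable $E$-valued process $z$ with $|z|_E\le n$. We extend $w_2$ to negative times, and denote by $v^z(t;s,y)$ the solution of
\begin{equation}\label{fast}
dv=[(A_2(t)-\alpha)v+B_2(t,z(t),v)]\,dt+G_2(t,z(t),v)\,dw^{Q_2},\qquad v(s)=y .
\end{equation}
It is global by Lemma \ref{diss}(i). The frozen equation corresponds to $z\equiv x$, and $P^x_{s,t}$ is its transition operator. The results of this section hold for any filtration for which $w_2$ is a Wiener process. By pathwise uniqueness, estimates for deterministic $x,y$ apply conditionally to $\F_s$-measurable data.

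\begin{Lemma}\label{loc}
Let $v_i=v^{z_i}(\cdot;s,y_i)$ for $i=1,2$, and let $s<t\le s+1$ and $p\ge\bar p$. Let $\Xi$ be the supremum over $[s,t]\times\bar D$ of
\[
\Big|\int_s^\cdot U_\alpha(\cdot,r)\Big([B_2(r,z_1,v_1)-B_2(r,z_2,v_1)]\,dr+[G_2(r,z_1,v_1)-G_2(r,z_2,v_1)]\,dw^{Q_2}\Big)\Big| .
\]
Then $|v_1(t)-v_2(t)|\le U_\alpha(t,s)|y_1-y_2|+\Theta$, where
\begin{equation}\label{locest}
\E\,\Theta^p\le c\,\E\big(|y_1-y_2|_p^p+\Xi^p\big),\qquad\E\,\Xi^p\le c_n\,\E\int_s^t|z_1-z_2|_p^p\,dr .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the stochastic convolution of $G_2(z_2,v_1)-G_2(z_2,v_2)$. Since $b_2$ is nonincreasing, Lemma \ref{max} applies with $\psi=0$. It gives the pointwise bound at each time $r\le t$, with $\Theta(r)=c(|\Gamma|_{[s,r]}+\Xi)$. By Lemma \ref{fact} and the boundedness of $U$ on $L^p(D)$,
\[
\E|\Gamma|^p_{[s,r]}\le c\int_s^r\E\big(|y_1-y_2|_p^p+\Theta(r')^p\big)\,dr' .
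\]
Gronwall's lemma gives the first estimate. The second one is Lemma \ref{fact}.
\end{proof}

By Hypothesis \ref{H3}, the difference of two solutions with the same input solves
\begin{equation}\label{lin}
d\zeta=[(A_2(t)-\la-J)\zeta+I]\,dt+K\zeta\,dw^{Q_2},
\end{equation}
with $\la=\alpha$, $I=0$, and difference quotients $J\ge0$ and $|K|\le L$. We need a version of the comparison principle of \cite{DP}.

\begin{Lemma}\label{pos}
Let $J\ge0$, $I\ge0$ and $|K|\le L$. If $\zeta$ solves \eqref{lin} and $\zeta(s)\ge0$, then $\zeta\ge0$.
\end{Lemma}

\begin{proof}
By stopping, we may assume that $J$, $I$ and $\zeta(s)$ are bounded. Let $\zeta_N$ be the solution with $Q_2$ replaced by $Q^N=e^{A_1/N}Q_2$. This noise has a bounded covariance kernel, so $\zeta_N$ is a variational solution. It\^o's formula for the negative part, as in \cite{DP}, gives $\E|\zeta_N^-(t)|_2^2\le c_N\int_s^t\E|\zeta_N^-|_2^2\,dr$. Thus $\zeta_N\ge0$.

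The operators $Q^N$ satisfy Hypothesis \ref{H2} uniformly in $N$, and their adjoints converge strongly to $Q_2^\star$. By \eqref{basic} and dominated convergence,
\[
\E|\zeta_N(t)-\zeta(t)|_2^2\le o_N(t)+c\int_s^t(t-r)^{2\gamma_2-1}\E|\zeta_N(r)-\zeta(r)|_2^2\,dr,
\]
where $o_N(t)\to0$ boundedly. Hence $\zeta_N(t)\to\zeta(t)$ in $L^2(\Omega;H)$.
\end{proof}

In particular, $v^x(t;s,y)$ is increasing in $y$.

\begin{Proposition}\label{mean}
Let $|x|_E\le n$ and $\rho(t)=v^x(t;s,y_1)-v^x(t;s,y_2)$. Then
\begin{equation}\label{mc}
\sup_\xi\E|\rho(t,\xi)|\le c\,e^{-\delta(t-s)}|y_1-y_2|_E,\qquad s<t .
\end{equation}
\end{Proposition}

\begin{proof}
Suppose first that $\alpha>\alpha_*$. Let $\zeta$ solve the same linear equation as $\rho$, with $\zeta(s)=|y_1-y_2|$. Lemma \ref{pos}, applied to $\zeta\pm\rho$, gives $|\rho|\le\zeta$. Since $J\zeta\ge0$,
\[
\zeta(t)\le U_\alpha(t,s)|y_1-y_2|+\int_s^tU_\alpha(t,r)K\zeta\,dw^{Q_2}.
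\]
The last integral has mean zero, by Lemma \ref{diss}(i). This proves \eqref{mc}.

It remains to treat case (B). We drop $x$ from the notation and put $R=|y_1-y_2|_E$. Let $\mathcal M$ be the cone of bounded increasing Lipschitz functions on $E$, and let $[\varphi]$ be the Lipschitz constant of $\varphi$. By Lemmas \ref{loc} and \ref{pos}, $P_{s,t}$ preserves $\mathcal M$.

\emph{Step 1.} We claim that
\begin{equation}\label{down}
\sup_{s\in\R,\,y\in E}\|v(s+1;s,y)\|_2<\infty .
\end{equation}
Write the equation with the operator $U$ and the reaction $f=b_2-\alpha\si_2$, so that $f\sign\si_2\le c-c^{-1}|\si_2|^m$. Let $\Gamma$ be the stochastic convolution and $M=|\Gamma|_{[s,s+1]}$. Since $g_2$ is bounded, $\|M\|_2\le c$. For $C$ large, $\phi(t)=C(t-s)^{-1/(m-1)}$ satisfies $\phi'\ge c-c^{-1}\phi^m$ on $(s,s+1]$. Where $v-\Gamma>M+\phi$ we have $v>\phi$, hence $f\le\phi'$. As in Lemma \ref{max} we get $|v-\Gamma|\le M+\phi$, and \eqref{down} follows.

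\emph{Step 2.} We claim that, for $\varphi\in\mathcal M$,
\begin{equation}\label{df}
|P_{s,t}\varphi(y_1)-P_{s,t}\varphi(y_2)|\le ce^{-\delta(t-s)}R\,[\varphi]+\min\big\{cR,\ 1-\tfrac12e^{-cR^2}\big\}\osc\varphi .
\end{equation}
Let $v=v(\cdot;s,y_1)$. Let $\tilde v$ solve the frozen equation from $y_2$, with $dw_2$ replaced by $dw_2+\varsigma(t)e\,dt$, where
\[
\varsigma(t)=c_n\Lambda\,|(v(t)-\tilde v(t))^+|_E
\]
and $c_n,e$ are as in (B). The additional drift is locally Lipschitz with linear growth, so $\tilde v$ is well defined. The difference $\tilde v-v$ solves \eqref{lin} with $\la=\alpha+\Lambda$ and
\[
I=\varsigma\,G_2(t,x,\tilde v)Q_2e+\Lambda(\tilde v-v)\ge0 .
\]
By Lemma \ref{pos}, $(v-\tilde v)^+\le\zeta$, where $\zeta$ solves the same equation with $I=0$ and $\zeta(s)=|y_1-y_2|$. For $\Lambda$ large, Lemma \ref{diss}(ii) gives $\|\zeta(t)\|_{\bar p}\le ce^{-\delta(t-s)}R$. As $\varphi$ is increasing,
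\[
\E\varphi(v(t))-\E\varphi(\tilde v(t))\le[\varphi]\,\E|(v(t)-\tilde v(t))^+|_E\le ce^{-\delta(t-s)}R\,[\varphi].
\]
By Girsanov's theorem (see the appendix of \cite{BKS}), the law of $\tilde v(t)$ has relative entropy $\mathcal H\le\frac12|e|_2^2\,\E\int_s^t\varsigma^2dr\le cR^2$ with respect to that of $v(t;s,y_2)$. The inequalities of Pinsker and of Bretagnolle and Huber bound their total variation distance by $\min\{\sqrt{\mathcal H/2},1-\frac12e^{-\mathcal H}\}$. Exchanging $y_1$ and $y_2$, we obtain \eqref{df}.

\emph{Step 3.} Let $\Pi=P_{s,s+1+N}$ and $R'=|\rho(s+1)|_E$. By Lemma \ref{loc} and \eqref{down}, $\E R'\le cR$ and $\E R'^2\le c$. We apply \eqref{df} on $[s+1,s+1+N]$, take expectations, and use Jensen's inequality for $\E e^{-cR'^2}$. With $a\in(0,1)$ and $c$ independent of $s$ and $N$, we get
\[
\osc\Pi\varphi\le(1-a)\osc\varphi+ce^{-\delta N}[\varphi],\qquad[\Pi\varphi]\le c\osc\varphi+ce^{-\delta N}[\varphi].
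\]
For $N$ large, $\Pi$ therefore contracts $\osc\varphi+\frac a{2c}[\varphi]$ by the factor $1-a/2$. By iteration and Lemma \ref{loc},
\[
[P_{s,t}\varphi]\le ce^{-\delta(t-s)}(\osc\varphi+[\varphi]),\qquad\varphi\in\mathcal M .
\]

We may assume that $t>s+1$. By Step 1, $\varphi(y)=\E\,v(t;t-1,y)(\xi)$ belongs to $\mathcal M$, with bounds uniform in $t$ and $\xi$. By comparison,
\[
\E|\rho(t,\xi)|\le P_{s,t-1}\varphi(y_1\vee y_2)-P_{s,t-1}\varphi(y_1\wedge y_2),
\]
and \eqref{mc} follows.
\end{proof}

\begin{Proposition}\label{contr}
There is $p_*\in(1,\bar p]$ such that, for $|x|_E\le n$,
\begin{equation}\label{ct}
\|v^x(t;s,y_1)-v^x(t;s,y_2)\|_{p_*}\le c\,e^{-\delta(t-s)}|y_1-y_2|_E,\qquad s<t .
\end{equation}
If $\alpha>\alpha_*$, then $p_*,c,\delta$ do not depend on $n$. In case (D) we can take $p_*=\bar p$.
\end{Proposition}

\begin{proof}
By Lemma \ref{loc}, the Markov property and H\"older's inequality,
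\[
\E|\rho(t+1)|_E\le c\,\E|\rho(t)|_{\bar p}\le c\,(\E|\rho(t)|_1)^{1/\bar p}(\E|\rho(t)|_E)^{1-1/\bar p}.
\]
In view of \eqref{mc}, the numbers $m_j=e^{\delta j}\,\E|\rho(s+j)|_E/|y_1-y_2|_E$ satisfy $m_0=1$ and $m_{j+1}\le c\,m_j^{1-1/\bar p}$. They are therefore bounded. With Lemma \ref{loc}, this gives \eqref{ct} with exponent $1$.

Iterating Lemma \ref{loc} also gives $\|\rho(t)\|_{\bar p}\le ce^{c(t-s)}|y_1-y_2|_E$. Interpolation between the two bounds yields \eqref{ct} for $p_*$ close to $1$. The last assertion is Lemma \ref{diss}(ii).
\end{proof}

Next we compare an arbitrary input with a frozen one. Given $s<t$, put $t_j=(t-j)\vee s$ for $j\ge0$.

\begin{Lemma}\label{tel}
Let $z$ be an input, and let $X,y$ be $\F_s$-measurable with $|X|_E\le n$. Put $v=v^z(\cdot;s,y)$ and $\bar v=v^X(\cdot;s,y)$. Let $\Xi_j$ be the variable of Lemma \ref{loc} on $[t_{j+1},t_j]$, for $z_1=z$, $z_2=X$ and $v_1=v$. Then, for $p\ge\bar p$,
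\[
\Big\|\big(\E_s|v(t)-\bar v(t)|_E^{p_*}\big)^{1/p_*}\Big\|_p\le c\sum_{j\ge0}e^{-\delta j}\|\Xi_j\|_p .
\]
\end{Lemma}

\begin{proof}
Let $\bar v_j=v^X(\cdot;t_j,v(t_j))$, so that $v(t)-\bar v(t)=\sum_j(\bar v_j(t)-\bar v_{j+1}(t))$. After time $t_j$, both $\bar v_j$ and $\bar v_{j+1}$ solve the frozen equation. By \eqref{ct},
\[
\big(\E_s|\bar v_j(t)-\bar v_{j+1}(t)|_E^{p_*}\big)^{1/p_*}\le ce^{-\delta j}\big(\E_s|v(t_j)-\bar v_{j+1}(t_j)|_E^{p_*}\big)^{1/p_*}.
\]
Since $v$ and $\bar v_{j+1}$ agree at time $t_{j+1}$, Jensen's inequality and Lemma \ref{loc} bound the $L^p$ norm of the last factor by $c\|\Xi_j\|_p$.
\end{proof}

In cases (A) and (B), let $q$ be any sufficiently large number. In cases (C) and (D), let $q=p_*$. In all cases
\begin{equation}\label{exps}
\theta/q+1/p_*<1,\qquad q\ge p_*,\qquad q>\theta+1 .
\end{equation}

\begin{Proposition}\label{evo}
For every input, $\|v^z(t;s,y)\|_q\le c(1+\|y\|_q)$. For $|x|_E\le n$, the limit $\eta^x(t)=\lim_{s\to-\infty}v^x(t;s,y)$ exists in $L^{p_*}(\Omega;E)$ and does not depend on $y$. For $|x|_E,|x'|_E\le n$,
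\begin{equation}\label{eta}
\|v^x(t;s,y)-\eta^x(t)\|_{p_*}\le ce^{-\delta(t-s)}(1+|y|_E),\qquad\|\eta^x(t)-\eta^{x'}(t)\|_{p_*}\le c|x-x'|_{\bar p}.
\end{equation}
Moreover $\|\eta^x(t)\|_q\le c_q(1+|x|_E)$, with $c_q$ independent of $n$.
\end{Proposition}

\begin{proof}
In cases (A), (B) and (D) we use Lemma \ref{diss}(ii) as in Proposition \ref{wp}. It gives the first assertion, and also
\begin{equation}\label{lingr}
\|v^x(t;s,0)\|_q\le c_q(1+|x|_E).
\end{equation}
In case (C), write $v^x(t;s,0)=\sum_j[v^x(t;t_{j+1},0)-v^x(t;t_j,0)]$. By \eqref{ct} and Lemma \ref{diss}(i), the $j$-th term has norm at most $ce^{-\delta j}(1+|x|_E)$. This gives \eqref{lingr}. The first assertion then follows from \eqref{ct} and Lemma \ref{tel} with $X=0$.

For $s'<s$, \eqref{ct} and \eqref{lingr} give $\|v^x(t;s,y)-v^x(t;s',0)\|_{p_*}\le ce^{-\delta(t-s)}(1+|y|_E)$. This proves the existence of $\eta^x$ and the first bound in \eqref{eta}. The second follows from Lemma \ref{tel} and \eqref{locest}, with $z=x$ and $X=x'$. The last assertion follows from \eqref{lingr} and Fatou's lemma.
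\end{proof}

Let $\mu^x_t$ be the law of $\eta^x(t)$. Letting $s'\to-\infty$ in $P^x_{s',s}P^x_{s,t}=P^x_{s',t}$, we see that $\{\mu^x_t\}$ is an evolution family of measures. By \eqref{eta} it is the only one with bounded first moments, so it extends the family constructed in \cite{CL}.

\section{The averaged drift and its almost periodicity}

We define $\hat B(t,x)=\E B_1(t,x,\eta^x(t))$, as in \eqref{bbar}.

\begin{Lemma}\label{bhat}
For $|x|_E,|x'|_E\le n$ we have $|\hat B(t,x)|_E\le c$ and
\begin{align}
|\hat B(t,x)(\xi)-\hat B(t,x')(\xi)|&\le c\big(|x(\xi)-x'(\xi)|+|x-x'|_{\bar p}\big),\label{lip}\\
|\E B_1(t,x,v^x(t;s,y))-\hat B(t,x)|_E&\le ce^{-\delta(t-s)}(1+|y|_E)^{\theta+1}.\label{mix}
\end{align}
Moreover, with a constant independent of $n$,
\begin{equation}\label{sg}
\hat B(t,x)(\xi)\sign x(\xi)\le c(1+|x|_E).
\end{equation}
\end{Lemma}

\begin{proof}
We use Hypothesis \ref{H3} and Proposition \ref{evo}. By \eqref{exps}, H\"older's inequality separates the weight of degree $\theta$, which is estimated through the $q$-th moments, from the differences in \eqref{eta}. Inequality \eqref{sg} follows from $b_1\sign\si_1\le c(1+|\si|)$ and the last assertion of Proposition \ref{evo}.
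\end{proof}

\begin{Hypothesis}\label{H5}
The coefficients $a_2,l,\beta_2$ are almost periodic functions of $t$ with values in $L^\infty$. For every $n$, the coefficients $b_1,b_2,g_2$ are almost periodic functions of $t$ with values in $C(\bar D\times[-n,n]^2)$.
\end{Hypothesis}

\begin{Proposition}\label{ap}
Under Hypothesis \ref{H5} the mean $\bar B$ in \eqref{bbar} exists, and
\[
\varpi_n(P):=\sup_{s\in\R,\ |x|_E\le n}\Big|\frac1P\int_s^{s+P}\hat B(t,x)\,dt-\bar B(x)\Big|_E\longrightarrow0\qquad(P\to\infty).
\]
If all the coefficients have period $P$, then $\varpi_n(P)=0$.
\end{Proposition}

\begin{proof}
An almost periodic function with values in a Banach space has a mean, uniformly with respect to the initial time \cite{LZ}. So it suffices to show that $t\mapsto\hat B(t,\cdot)$ is almost periodic for the supremum norm over $\{|x|_E\le n\}$. All errors below are uniform in $t$ and $x$.

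By \eqref{mix}, $\hat B(t,x)$ is within $ce^{-\delta N}$ of $\E B_1(t,x,v^x(t;t-N,0))$. Fix $N$. By Lemma \ref{diss}(i), truncating $\si_2$ at a high level in all the coefficients changes this expectation arbitrarily little. We may thus assume that $b_1,b_2,g_2$ are bounded, Lipschitz, and almost periodic uniformly in $\si_2$.

Let $\tau$ be a common $\kappa$-almost period of all the coefficients. Such numbers are relatively dense and include a neighborhood of $0$. We mark by a prime the objects built with the coefficients shifted by $\tau$ and with the same noise. The energy estimate for the difference of two linear solutions gives $\|U'(r,s)-U(r,s)\|_{\mathcal L(H)}\le c_N\kappa$ for $r-s\le N$. Interpolating with the H\"older estimate, we find that
\[
\sup_\xi|k_2'(r,s,\xi,\cdot)-k_2(r,s,\xi,\cdot)|_1\to0\qquad(\kappa\to0),
\]
uniformly for $r-s$ in compact subsets of $(0,N]$. Let $v,v'$ start from $0$ at time $t-N$, and let $m(r)=\sup_\xi\E|v'(r,\xi)-v(r,\xi)|^2$. By \eqref{basic},
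\[
m(r)\le o(1)+c\int_{t-N}^r(r-s)^{2\gamma_2-1}m(s)\,ds .
\]
Hence $m(t)\to0$ as $\kappa\to0$. Since $v'(t)$ has the law of $v^x(t+\tau;t+\tau-N,0)$, almost periodicity follows. If $\tau$ is a period, then $v'=v$, and $\hat B$ has period $\tau$.
\end{proof}

The mean $\bar B$ inherits \eqref{lip} and \eqref{sg}. We introduce the averaged equations
\begin{align}
d\hat u_\e&=[A_1\hat u_\e+\hat B(t/\e,\hat u_\e)]\,dt+G_1(\hat u_\e)\,dw^{Q_1},&\hat u_\e(0)&=x,\label{av1}\\
d\bar u&=[A_1\bar u+\bar B(\bar u)]\,dt+G_1(\bar u)\,dw^{Q_1},&\bar u(0)&=x.\label{av2}
\end{align}
Their coefficients are locally Lipschitz. By \eqref{sg}, Lemmas \ref{max} and \ref{fact} and Gronwall's lemma, they have unique global solutions, and
\begin{equation}\label{avmom}
\sup_\e\E|\hat u_\e|^p_{[0,T]}+\E|\bar u|^p_{[0,T]}<\infty,\qquad p\ge1 .
\end{equation}

\section{The averaging limit and its order}

\begin{Theorem}\label{main}
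Assume Hypotheses \ref{H1}--\ref{H4}, and let $x,y\in E$ and $T>0$. Then $|u_\e-\hat u_\e|_{[0,T]}\to0$ in probability as $\e\to0$. If Hypothesis \ref{H5} also holds, then
\[
\lim_{\e\to0}\ \sup_{t\le T}|u_\e(t)-\bar u(t)|_E=0\qquad\text{in probability}.
\]
In cases (A) and (B), both limits hold in $L^p(\Omega)$ for every $p\ge1$.
\end{Theorem}

The next hypothesis serves only to improve the rate when the slow noise is rough.

\begin{Hypothesis}\label{H6}
\begin{enumerate}
\item The coefficients $a_i,l,\beta_i$ are smooth, with bounded derivatives.
\item The function $g_2$ does not depend on $\si_1$.
\item The derivative $\partial_{\si_1}b_2$ exists. On $\{|\si_1|\le n,\ |\si_2|\le K\}$, both $|b_2|$ and the Lipschitz constant of $\partial_{\si_1}b_2$ in $(\xi,\si)$ are at most $c_n(1+K)^{c_n}$, uniformly in $t$.
\end{enumerate}
\end{Hypothesis}

For $n>|x|_E$, let $\tau_n$ be the first time at which one of $|u_\e|_E$, $|\hat u_\e|_E$ and (when it is defined) $|\bar u|_E$ reaches $n$. In cases (A) and (B), Proposition \ref{wp} and \eqref{avmom} give $\sup_\e\Pro(\tau_n\le T)\le c_pn^{-p}$.

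\begin{Theorem}\label{rate}
Assume Hypotheses \ref{H1}--\ref{H3}, case (A) or (B) of Hypothesis \ref{H4}, and that the noises are independent. Put $\kappa=\gamma_1$ or, if Hypothesis \ref{H6} holds,
\[
\kappa=\max\{\gamma_1,2\gamma\},\qquad\gamma=\min\{\gamma_1,\gamma_2,1/4\}.
\]
Then for all $x,y\in E$, $T>0$, $p\ge1$ and $n>|x|_E$ there is $c$, independent of $\e$, such that
\[
\big\||u_\e-\hat u_\e|_{[0,T\wedge\tau_n]}\big\|_p\le c\,\e^\kappa .
\]
If Hypothesis \ref{H5} also holds, then
\[
\big\||u_\e-\bar u|_{[0,T\wedge\tau_n]}\big\|_p\le c\,\e^\kappa+c\inf_{P>0}\big(\varpi_{n+1}(P)+\sqrt{\e P}\big).
\]
In particular, for coefficients with a common period the right side is $O(\sqrt\e)$ if $\gamma_1=1/2$. It is also $O(\sqrt\e)$ if Hypothesis \ref{H6} holds and $\gamma_1,\gamma_2\ge1/4$; the last condition is automatic when $d=1$.
\end{Theorem}

We first localize. Let $\pi:\R\to[-n-1,n+1]$ be smooth, odd and equal to the identity on $[-n,n]$, with $0\le\pi'\le1$ and $\pi''$ bounded. We replace $\si_1$ by $\pi(\si_1)$ in all the coefficients. This replaces $\hat B(t,x)$ by $\hat B(t,\pi x)$ and $\bar B(x)$ by $\bar B(\pi x)$, and does not change the solutions before $\tau_n$. The new $\hat B$, $\bar B$ and $G_1$ are bounded and Lipschitz, and $\|v_\e(t)\|_q\le c$ by Proposition \ref{evo}.

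In the next two lemmas and their proofs, all symbols refer to the localized equations. We set $\tilde B(t,x)=\hat B(t,x)-\bar B(x)$ and
\[
F_\e(t)=B_1(t/\e,u_\e(t),v_\e(t))-\hat B(t/\e,u_\e(t)),\qquad\bar F_\e(t)=\tilde B(t/\e,\bar u(t)).
\]

\begin{Lemma}\label{key}
Under Hypotheses \ref{H1}--\ref{H4}, $\E|\cS F_\e|_{[0,T]}\to0$. Under the assumptions of Theorem \ref{rate}, $\big\||\cS F_\e|_{[0,T]}\big\|_p\le c\,\e^\kappa$ for all $p\ge\bar p$.
\end{Lemma}

\begin{Lemma}\label{bog}
Under Hypotheses \ref{H1}--\ref{H5}, $\big\||\cS\bar F_\e|_{[0,T]}\big\|_p\le c(\varpi_{n+1}(P)+\sqrt{\e P})$ for all $P>0$ and $p\ge\bar p$, with $c$ independent of $P$ and $\e$.
\end{Lemma}

\begin{proof}[Proof of Theorems \ref{main} and \ref{rate}]
For the localized equations, apply Lemma \ref{stab} to $u_\e-\hat u_\e$ with $R=\cS F_\e$, and to $\hat u_\e-\bar u$ with $R=\cS\bar F_\e$. With the two lemmas, this proves Theorem \ref{rate}. It also shows that both localized differences tend to zero in probability.

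If $\tau_n\le T$, then either one of the averaged motions reaches $n-1$, or the localized $u_\e-\hat u_\e$ reaches $1$. By \eqref{avmom}, $\lim_n\limsup_{\e\to0}\Pro(\tau_n\le T)=0$. This gives convergence in probability for the original equations. Convergence in $L^p(\Omega)$ follows from Proposition \ref{wp} and \eqref{avmom}.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

\emph{Step 1: the conditional expectation of $F_\e$.} In this step we assume either that (A) or (B) holds, or that $b_1$ is bounded and Lipschitz. The interval $[0,2\sqrt\e]$ contributes $O(\sqrt\e)$ to $\cS F_\e$ in $L^p(\Omega)$, so we replace $F_\e$ by $0$ there.

Let $t\ge2\sqrt\e$. By the tower property, $\|\E_sF_\e(t,\xi)\|_p$ is nondecreasing in $s$. It is therefore enough to estimate it for
\[
t-\e^{3/4}\le s<t,\qquad\text{so that } s\ge\sqrt\e .
\]
Let $(\G_r)$ be a filtration containing $(\F_r)$ for which $w_2$ is a Wiener process, and let $X$ be $\G_s$-measurable with values in $E$. Both will be chosen below.

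The process $v_\e(\e\,\cdot)$ solves \eqref{fast} with input $\pi u_\e(\e\,\cdot)$ and noise $\e^{-1/2}w_2(\e\,\cdot)$. With the same noise, put $\bar v=v^{\pi X}(t/\e;s/\e,v_\e(s))$. Let $\Xi_j$ be the variables of Lemma \ref{tel} on $[s/\e,t/\e]$, and put
\[
\Delta(r)=\sup_\xi\|\pi u_\e(r,\xi)-\pi X(\xi)\|_{2p}.
\]
We claim that
\begin{equation}\label{cond}
\|\E_sF_\e(t,\xi)\|_p\le c\Big(e^{-\delta(t-s)/\e}+\Delta(t)+\sum_je^{-\delta j}\|\Xi_j\|_{2p}\Big).
\end{equation}
Omitting the argument $t/\e$, we write
\[
F_\e(t)=[B_1(u_\e(t),v_\e(t))-B_1(X,\bar v)]+[B_1(X,\bar v)-\hat B(X)]+[\hat B(X)-\hat B(u_\e(t))],
\]
and we condition first on $\G_s$.

By the conditional H\"older inequality, the first bracket gives at most
\[
W\,\E\big[(|\pi u_\e(t,\xi)-\pi X(\xi)|+|v_\e(t)-\bar v|_E)^{p_*}\,\big|\,\G_s\big]^{1/p_*}.
\]
Here $W$ is a constant if $b_1$ is Lipschitz. Otherwise it is a power of a conditional moment of $1+|v_\e(t)|_E+|\bar v|_E$, and $\|W\|_{2p}\le c$ because $q$ is arbitrary. We then apply Lemma \ref{tel}.

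The second bracket is estimated by \eqref{mix}, with $y=v_\e(s)$. If $b_1$ is bounded and Lipschitz, the resulting bound is $c\min\{1,e^{-\delta(t-s)/\e}(1+|v_\e(s)|_E)\}$, so the first moment of $v_\e(s)$ suffices after decreasing $\delta$. The third bracket has norm at most $c\Delta(t)$, by \eqref{lip}. This proves \eqref{cond}.

Finally, by \eqref{locest},
\begin{equation}\label{xi}
\|\Xi_j\|_{2p}\le c\sup\{\Delta(r):\ r\in[s,t],\ t-r\le(j+1)\e\}.
\end{equation}

\emph{Step 2: convergence.} Let $F^K_\e$ be defined as $F_\e$, but with $\si_2$ truncated at level $K$ in $b_1$, in both of its terms. The processes $u_\e,v_\e$ are left unchanged. By \eqref{exps} and Proposition \ref{evo},
\begin{equation}\label{tail}
\sup_{\e,t}\E|F_\e(t)-F^K_\e(t)|_E\le cK^{\theta+1-q}\to0\qquad(K\to\infty).
\end{equation}
The truncated function is bounded and Lipschitz, so Step 1 applies to $F^K_\e$. Take $\G=\F$ and $X=u_\e(s)$. Lemma \ref{incr} with $p=1$ and the boundedness of $\pi$ show that $\sup_{[s,t]}\Delta\to0$ as $\e\to0$, uniformly in $s$ and $t$. Thus Lemma \ref{sew} applies with $\omega(\tau)=c_K(e^{-\delta\tau/\e}+o(1))$, and gives $\E|\cS F^K_\e|_{[0,T]}\to0$. With \eqref{tail}, this proves the first assertion.

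\emph{Step 3: the order $\gamma_1$.} Now the noises are independent, and we take $\G_r=\F_r\vee\sigma(w_1)$. Let $\tilde u$ solve the slow equation without reaction,
\[
d\tilde u=A_1\tilde u\,dr+G_1(\tilde u)\,dw^{Q_1},\qquad\tilde u(s)=u_\e(s).
\]
Then $X=\tilde u(t)$ is $\G_s$-measurable. By Lemma \ref{stab}, for every $p$,
\begin{equation}\label{X}
\|u_\e(t)-X\|_p\le c(t-s)\le c\,\e^{3/4}.
\end{equation}
Hence $\Delta(t)\le c\e^{3/4}$. Since $s\ge\sqrt\e$, Lemma \ref{incr} and \eqref{xi} give $\|\Xi_j\|_{2p}\le c(j+1)\e^{\gamma_1}$. By \eqref{cond}, Lemma \ref{sew} applies with $\omega(\tau)=c(e^{-\delta\tau/\e}+\e^{\gamma_1})$. It yields $\big\||\cS F_\e|_{[0,T]}\big\|_p\le c\e^{\gamma_1}$.

\emph{Step 4: the order $2\gamma$.} Assume Hypothesis \ref{H6}. With the choices of Step 3, it suffices to show that $\|\Xi_j\|_p\le c(j+1)^2\e^{2\gamma}$ for all large $p$.

Now $\Xi_j$ contains no stochastic integral. Let $r<r'$ belong to the $j$-th interval of Lemma \ref{tel}, and put
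\[
u=u_\e(\e r),\qquad v=v_\e(\e r),\qquad h=t-\e r\le(j+1)\e,\qquad k=k_2(r',r,\xi,\cdot).
\]
By the first bound in \eqref{fac}, where $\chi<1/2$, it is enough to prove that
\begin{equation}\label{goal}
\big\|\langle k,B_2(r,X,v)-B_2(r,u,v)\rangle_H\big\|_p\le c(j+1)^2\e^{2\gamma}(r'-r)^{-1/2}.
\end{equation}
By \eqref{X}, we may replace $X$ by $u_\e(t)$. Let $\psi(\eta)=\partial_{\si_1}b_2(r,\eta,u(\eta),v(\eta))$, which is bounded and $\F_{\e r}$-measurable. By Taylor's formula and Lemma \ref{incr}, we may further replace the difference in \eqref{goal} by $\psi\,(u_\e(t)-u)$, at a cost $c(j+1)^2\e^{2\gamma_1}$.

We write $u_\e(t)-u$ as $(e^{hA_1}-1)u$, plus the drift and the stochastic convolution over $[\e r,t]$. Tested against $k\psi$, the drift gives $O(h)$. Since $\psi$ is $\F_{\e r}$-measurable, the stochastic convolution gives an It\^o integral, whose quadratic variation is at most
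\[
ch\,|k|_1^{2-2\nu_1}|k|_2^{2\nu_1}\le ch\,(r'-r)^{-1}.
\]
By the symmetry of $k_1$, the remaining term is
\begin{equation}\label{form}
\begin{split}
\langle k\psi,(1-e^{hA_1})u\rangle_H={}&\frac12\iint k_1(h,\eta,\eta')\,[k\psi(\eta)-k\psi(\eta')]\,[u(\eta)-u(\eta')]\,d\eta\,d\eta'\\
&+\int(1-e^{hA_1}1)\,k\psi u\,d\eta .
\end{split}
\end{equation}

For smooth coefficients, the gradients of $k_1$ and $k_2$ in either space variable are bounded by $c\tau^{-1/2}\ga_\tau$, where $\tau$ is the elapsed time \cite{LSU,EI}. We use this three times.

First, let $\varrho=|\eta-\eta'|$. The difference of the kernels at $\eta$ and $\eta'$ satisfies the assumptions of \eqref{basic} with $a=c(1\wedge\varrho/\sqrt\tau)$. Moreover $\int_0^\infty(1\wedge\varrho^2/\tau)\tau^{2\gamma-1}d\tau\le c\varrho^{4\gamma}$. We use the mild formula for $u_\e$ on $[0,\e r]$, where $\e r\ge\sqrt\e$, and for $v_\e(\e\,\cdot)$ on $[r-1,r]$. With Hypothesis \ref{H6}, this gives for every $p$
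\[
\|u(\eta)-u(\eta')\|_p+\|v(\eta)-v(\eta')\|_p+\|\psi(\eta)-\psi(\eta')\|_p\le c(\varrho^{2\gamma}+\varrho\,\e^{-1/4}).
\]
So the part of the double integral in which the difference falls on $\psi$ has norm at most $c(h^{2\gamma}+h\e^{-1/2})\le c(j+1)\e^{2\gamma}$.

Second, $k$ extends to a function in $W^{1,1}(\R^d)$ of norm at most $c(r'-r)^{-1/2}$. So the part in which the difference falls on $k$ has norm at most
\[
c\iint\ga_h(\eta-\eta')|k(\eta)-k(\eta')|\,d\eta\,d\eta'\le c\sqrt h\,(r'-r)^{-1/2}.
\]

Third, the divergence theorem gives
\[
0\le1-e^{hA_1}1(\eta)\le c\int_0^h\tau^{-1/2}\int_{\partial D}\ga_\tau(\eta-\eta')\,dS(\eta')\,d\tau .
\]
Integrating against $k\le c\,\ga_{r'-r}(\xi-\cdot)$, we bound the norm of the last term in \eqref{form} by
\[
c\int_0^h\tau^{-1/2}(\tau+r'-r)^{-1/2}d\tau\le c\sqrt h\,(r'-r)^{-1/2}.
\]
Since $2\gamma\le1/2$, these estimates prove \eqref{goal}.\qed

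\subsection{Proof of Lemma \ref{bog}}

We may assume that $h=\e P\le1$. Let $[t]$ be the largest multiple of $h$ not exceeding $t$. We write $\bar F_\e=F^1+F^2$, with $F^2(t)=\tilde B(t/\e,\bar u([t]))$. By the definition of $\varpi_{n+1}$,
\[
\Big|\int_s^tF^2\,dr\Big|_E\le(t-s)\varpi_{n+1}(P)+c\min\{h,t-s\}\le c\big(\varpi_{n+1}(P)+\sqrt h\big)\sqrt{t-s}.
\]
So Lemma \ref{sew}(i) applies to $F^2$.

At a cost $c\sqrt h$, we replace $F^1$ by $0$ on $[0,2\sqrt h]$. Since $\gamma_1>0$, by Lemma \ref{sew}(ii) it is enough to prove that
\begin{equation}\label{shift}
\|\E_sF^1(t,\xi)\|_p\le c\sqrt h\,(t-s)^{\gamma_1-1/2},\qquad s<t,\quad t\ge2\sqrt h .
\end{equation}
Replacing $s$ by $s\vee\sqrt h$ at most halves $t-s$, so we may assume that $s\ge\sqrt h$. If $t-s\le2h$, then \eqref{shift} follows from \eqref{lip} and Lemma \ref{incr} with $\tau=0$.

Otherwise, let $h'=t-[t]$, and let $u'$ solve the localized equation \eqref{av2} from time $s+h'$, with $u'(s+h')=\bar u(s)$. This equation is autonomous, so $u'(t)$ and $\bar u([t])$ have the same conditional law given $\F_s$. Therefore
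\[
\E_sF^1(t)=\E_s\big[\tilde B(t/\e,\bar u(t))-\tilde B(t/\e,u'(t))\big].
\]
Put $m(\tau)=\sup_\xi\|(\bar u-u')(s+h'+\tau,\xi)\|_p$. The initial difference is $\bar u(s+h')-\bar u(s)$. By Lemma \ref{incr}, \eqref{basic} and \eqref{lip},
\[
m(\tau)^2\le ch\,\tau^{2\gamma_1-1}+c\int_0^\tau(\tau-r)^{2\gamma_1-1}m(r)^2\,dr .
\]
The singular Gronwall lemma gives $m(\tau)^2\le ch\tau^{2\gamma_1-1}$. By \eqref{lip}, the left side of \eqref{shift} is at most $c\,m(t-s-h')$. Since $t-s-h'\ge(t-s)/2$, \eqref{shift} follows.\qed

\subsection{Sharpness}

\begin{Example}\label{ex1}
Let $\mathcal A_2(t)=\mathcal A_1$, with principal eigenvalue $-\la_1$ and normalized eigenfunction $e_1$, so that $\alpha_*=-\la_1$. Let $Q_2$ be the projection on $e_1$, and take $b_1=\si_2$, $g_2=1$, $b_2=g_1=0$ and $x=y=0$. Then $\langle u_\e(T),e_1\rangle_H$ is a centered Gaussian variable with variance
\[
\frac1\e\int_0^T\Big(\int_r^Te^{-\la_1(T-s)}e^{-(\alpha-\alpha_*)(s-r)/\e}\,ds\Big)^2dr .
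\]
If $\alpha\le\alpha_*$, the variance diverges as $\e\to0$. So the range of $\alpha$ in (A) and (C) is sharp. If $\alpha>\alpha_*$, then $\bar u=0$ and the variance is of exact order $\e$. So the order $1/2$ in Theorem \ref{rate} cannot be improved.
\end{Example}

\begin{Example}\label{ex2}
Let both operators be the Neumann Laplacian, with $|D|=1$, and let $Q_2$ be the projection on the constants. Take $\alpha>0$, $b_2=1$, $g_2=\si_2$, $g_1=0$ and $b_1=\tanh(\si_1\si_2^{2k})$, with an integer $k$ such that $2k>1+2\alpha$. Hypotheses \ref{H1}--\ref{H3} hold.

The invariant measure of the fast equation is carried by the positive constants, with density proportional to $y^{-2-2\alpha}e^{-2/y}$. Thus $\bar B(0)=0$, while $\bar B(x)\ge c\,x^{(1+2\alpha)/2k}$ for small constants $x>0$. Hence the averaged equation has infinitely many solutions starting from $0$. So the condition $\alpha>\alpha_*$ does not suffice by itself when $g_2$ grows linearly.
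\end{Example}

\end{document}
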